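\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\1}{\mathbf 1}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
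\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1\textwidth}}
\numberwithin{equation}{section}
\title{Weak limits of multiple Wiener integrals:\\
a short proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assaad proved that the closure in law of the $q$th Wiener chaos consists
of the Hermite expansions of weighted degree $q$ in independent Gaussian
coordinates with positive integer weights. Jones gave a shorter proof
using ultraproducts. Both arguments rest on the multivariate fourth
moment theorem and on combinatorial computations. We give a proof that
needs neither. The coordinates are Gaussian by one integration by parts
and the Leibniz rule. The weighted degree is identified by taking an
orthogonal complement. The converse reduces to the classical central
limit theorem. We obtain the full statement, including realization by
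smooth kernels supported away from the diagonals, as well as its
simultaneous and isometric versions.
\end{abstract}

\section{Introduction}

Fix $q\ge1$ and consider random variables $F_n=I_q^{W_n}(f_n)$, where
both the kernel $f_n$ and the isonormal process $W_n$ may depend on $n$.
A limit in law of $F_n$ need not be the law of an element of the $q$th
chaos. For example, a normalized sum of independent integrals of order
$s$ becomes Gaussian, but it still uses up $s$ units of degree when it
occurs as a factor in $F_n$. A theorem of Assaad~\cite{Assaad} says that
this phenomenon accounts for all limits. We give a short proof of that
theorem.

\subsection{Main results}

The possible limits are exactly the laws of the series
\begin{equation}
 F=\sum_{\alpha:\ \sum_i s_i\alpha_i=q}c_\alpha\prod_iH_{\alpha_i}(G_i),
 \qquad \sum_\alpha c_\alpha^2\,\alpha!<\infty,
 \label{intro:series}
\end{equation}
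in independent standard Gaussians $G_i$ with integer weights $s_i\ge1$.
This is \cite[Theorem~2.4]{Assaad}, stated in full as
Theorem~\ref{thm:closure} below.

As in the earlier proofs, the coordinates $G_i$ are limits of
\emph{primitive} sequences: sequences of order $s$ that are
asymptotically orthogonal to all products of two factors of degrees $r$
and $s-r$, $0<r<s$. Primitive sequences generate all other sequences,
essentially by definition. Three things then remain to be proved.

First, primitive sequences must be jointly Gaussian. In a mixed moment we
integrate by parts against the factor of \emph{highest} order $s$. If the
$s$ derivatives are shared among several factors, primitivity makes the
term negligible. If they all fall on one factor, the result is a
constant, because that factor has order at most $s$. What is left is the
recursion for Gaussian moments (Lemma~\ref{lem:key}).

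Second, only terms of weighted degree exactly $q$ may occur
in~\eqref{intro:series}. We work with degree \emph{at most} $q$ and with
ordinary products. Substitution of primitives for Gaussians is then an
isometry between two increasing families of spaces, so it also matches
their successive orthogonal complements (Proposition~\ref{prop:iso}).
No Wick product of primitives has to be expanded or estimated.

Third, every series~\eqref{intro:series} must be attained. By density it
suffices to attain multilinear polynomials, and for these the classical
central limit theorem is enough (Section~\ref{sec:realization}).

Beyond elementary probability and Hilbert space theory, the proof uses an
ultrafilter and the textbook facts in Section~\ref{sec:calculus}. It also
gives the simultaneous representation (Theorem~\ref{thm:representation}),
its isometric form (Corollary~\ref{cor:kernel}), and a simultaneous
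realization with exact inner products (Theorem~\ref{thm:realization}).
We do not treat the quantitative extraction procedures of~\cite{Assaad},
the contraction estimates for its particular realizing kernels, or its
applications.

\subsection{Related work}

Herry, Malicet and Poly~\cite{HMP} showed that the laws of Gaussian
polynomials of bounded degree form a closed set. The weighted description
of a single chaos, and the definition of primitives by orthogonality in a
space of sequences, are in~\cite{Assaad}. Jones
\cite[Theorems~1.2 and~3.5]{Jones} obtains the same description from an
ultraproduct. His is the simplest proof we know of and the closest to
ours. We take from him the use of the ultraproduct, and
Lemma~\ref{lem:flat} is one direction of \cite[Lemma~3.6]{Jones} and of
\cite[Theorem~2.7]{Assaad}. Our contribution is the treatment of the
three steps above, which carry the technical work in both papers; see
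Table~\ref{tab:compare}. No result of these papers is used as an input.

\begin{table}[ht]
\centering\small
\caption{The three steps in each proof.}
\label{tab:compare}
\begin{tabular}{@{}L{0.15}L{0.28}L{0.29}L{0.19}@{}}
\toprule
Step & Assaad \cite{Assaad} & Jones \cite{Jones} & This paper\\
\midrule
Gaussian coordinates
 & Contraction estimates and the theorems of \cite{NualartPeccati,PT}
 & Multivariate fourth moment theorem, proved combinatorially
   (Theorem~B.1)
 & Leibniz rule\\ \addlinespace
Weighted degree
 & Diagram formula, pairing count, inversion over matchings (Section~3)
 & Combinatorial variance computation for Wick products (Lemma~3.7)
 & Orthogonal complement\\ \addlinespace
Realization
 & Inversion over set partitions (Section~5)
 & Moment computation for sums over distinct indices (Section~2)
 & Density of multilinear polynomials\\
\bottomrule
\end{tabular}
\end{table}

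Several ingredients have older sources. Kane~\cite{Kane} decomposes a
Gaussian polynomial by removing products with which it correlates. Our
quantity $\eps(f)$ is, up to normalization, the eigenregularity of De and
Servedio~\cite{DS}. Nourdin and Nualart~\cite{NN} prove limit theorems by
integrating by parts $s$ times, under the hypothesis that the mixed
derivative terms vanish. Lemma~\ref{lem:key} applies their device to
monomials and bounds all mixed terms pointwise by $\eps(f)$. It is an
analytic form of the familiar fact that a functional annihilating
products in a connected Hopf algebra acts as a derivation; compare
\cite{MM}. For the converse we combine It\^o's off-diagonal step
functions~\cite{Ito} with the sums of disjoint products used
in~\cite{Assaad}.

Section~\ref{sec:statements} contains the statements.
Sections~\ref{sec:proofs} and~\ref{sec:realization} prove the two
directions of the main theorem. Section~\ref{sec:kernels}, which is not
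needed for that theorem, translates the representation into the language
of kernels.

\section{Preliminaries and representation theorems}
\label{sec:statements}

\subsection{Gaussian calculus}
\label{sec:calculus}

Let $W$ be isonormal over a real separable Hilbert space $\fH$. For
$f\in\fH^{\odot q}$ we have $\E I_q(f)^2=q!\|f\|^2$, and for a general
tensor we put $I_q(u)=I_q(\Sym u)$. The Wick product
${:}W(h_1)\cdots W(h_m){:}$ is $I_m(h_1\otimes\cdots\otimes h_m)$. It
equals the ordinary product when the $h_j$ are pairwise orthogonal.

A random variable has \emph{degree at most $k$} if it lies in the sum of
the chaoses of orders $0,\dots,k$. The variables of finite degree form an
algebra, in which the degree of a product is at most the sum of the
degrees and the Malliavin derivative $D$ obeys the Leibniz rule. If $Y$
has degree at most $k$, $f\in\fH^{\odot s}$ and $2\le p<\infty$, then
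\begin{align}
 \|Y\|_p&\le c_{k,p}\|Y\|_2,\label{eq:hyper}\\
 D^rI_s(f)&=\frac{s!}{(s-r)!}\,I_{s-r}(f)\quad(r\le s),
 \qquad D^rI_s(f)=0\quad(r>s),\label{eq:derivative}\\
 \E[I_s(f)\,Y]&=\E\langle f,D^sY\rangle.\label{eq:ibp}
\end{align}
In~\eqref{eq:derivative}, $r$ arguments of $f$ are left free. These facts
can be found in \cite[Chapters~3 and~5]{Janson} and
\cite[Chapter~2]{NPbook}. We need two standard consequences.

\begin{lemma}[Moment bounds]
\label{lem:moments}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $Y$ has degree at most $k$, then
$(\E\|D^rY\|^p)^{1/p}\le c_{k,p}\,k^{r/2}\|Y\|_2$ for $r\ge0$, $p\ge2$.
\item[(b)] If random vectors with entries of degree at most $k$ converge
in law, then their entries are bounded in $L^2$ and their joint moments
converge to those of the limit.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:derivative}, $\E\|D^rY\|^2\le k^r\E Y^2$. Write $\|D^rY\|^2$
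as a sum of squares of coordinates. The triangle inequality in $L^{p/2}$
and~\eqref{eq:hyper} give~(a). For~(b), the Paley--Zygmund inequality
gives $\mathbb P(|Y|\ge\frac12\|Y\|_2)\ge\frac9{16}c_{k,4}^{-4}$. A tight
sequence is thus bounded in $L^2$, hence in every $L^p$, and all
monomials are uniformly integrable.
\end{proof}

For $f\in\fH^{\odot s}$ with $s\ge2$, define
\[
 \eps(f)=\max_{0<r<s}\ \sup\bigl\{|\langle f,u\otimes v\rangle|:
 u\in\fH^{\otimes r},\ v\in\fH^{\otimes(s-r)},\ \|u\|,\|v\|\le1\bigr\}.
\]
For $s=1$ put $\eps(f)=0$.

\subsection{Weighted Gaussian expansions}

\begin{definition}[Weighted Hermite spaces]
Let $W$ be isonormal over an orthogonal sum $E=\bigoplus_{s\ge1}E_s$ of
real Hilbert spaces. Set $\cP_0(E)=\R$. For $q\ge1$, let $\cP_q(E)$ be
the closed subspace of $L^2$ generated by all
${:}W(h_1)\cdots W(h_m){:}$ with $h_j\in E_{s_j}$ and $s_1+\dots+s_m=q$.
\end{definition}

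Choose an orthonormal basis $(e_i)$ of $E$ with $e_i\in E_{s_i}$. We call
$G_i=W(e_i)$ a \emph{coordinate of weight $s_i$}. Any family of
independent standard Gaussians with assigned weights arises in this way.
For a finitely supported multi-index $\alpha$, the monomial $x^\alpha$
has \emph{weighted degree} $\wt(\alpha)=\sum_is_i\alpha_i$. Put
$H_\alpha(x)=\prod_iH_{\alpha_i}(x_i)$, where $H_k$ is the monic Hermite
polynomial for the standard Gaussian law. The $H_\alpha(G)$ are the Wick
products of the coordinates. They are mutually orthogonal, and those with
$\wt(\alpha)=q$ form a basis of $\cP_q(E)$, which therefore consists of
the series~\eqref{intro:series}. Since $H_\alpha(x)-x^\alpha$ has
weighted degree less than $\wt(\alpha)$,
\begin{equation}
 \cP_{\le q}(E):=\bigoplus_{k=0}^q\cP_k(E)
 =\overline{\{P(G):P\text{ a polynomial of weighted degree}\le q\}}.
 \label{eq:filtration}
\end{equation}

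\begin{theorem}[Weak closure of a Wiener chaos]
\label{thm:closure}
Let $q\ge1$. A probability measure on $\R$ is a weak limit of laws of
multiple Wiener integrals of order $q$ if and only if it is the law of an
element of $\cP_q(E)$ for some separable $E=\bigoplus_{s=1}^qE_s$.

In that case the integrals can be taken over $L^2(\R)$, with kernels in
$C_c^\infty(\R^q)$ that vanish at every point having $|t_i-t_j|<1$ for
some $i\ne j$. They can also be taken over any prescribed Hilbert spaces
$\fH_n$ with $\dim\fH_n\to\infty$.
\end{theorem}

We prove both directions for families. Vectors in a finite sum of chaoses
are covered by applying the next two theorems to their homogeneous
components.

\begin{theorem}[Simultaneous representation]
\label{thm:representation}
Let $W_n$ be isonormal over $\fH_n$. For each $a$ in a countable set, let
$F_{n,a}=I_{q_a}^{W_n}(f_{n,a})$, $q_a\ge1$, be a sequence bounded in
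$L^2$. There exist a separable $E$ with coordinates $G_i$ of weights
$s_i\le\sup_aq_a$, elements $F_a\in\cP_{q_a}(E)$, $L^2$-bounded sequences
$X_{n,i}=I_{s_i}^{W_n}(h_{n,i})$, and one subsequence along which the
following hold.
\begin{enumerate}
\item[(i)] Every finite subfamily of $((X_{n,i})_i,(F_{n,a})_a)$
converges, in law and in all joint moments, to the corresponding
subfamily of $((G_i)_i,(F_a)_a)$.
\item[(ii)] $\eps(h_{n,i})\to0$ for every $i$.
\item[(iii)] $H_\alpha(X_n)-I_{\wt(\alpha)}(h_n^\alpha)\to0$ in $L^2$ for
every $\alpha\ne0$, where
$h_n^\alpha=\Sym\bigotimes_ih_{n,i}^{\otimes\alpha_i}$.
\end{enumerate}
\end{theorem}

Only (i) is needed for Theorem~\ref{thm:closure}. For the converse, fix
independent standard Gaussians $\xi_1,\xi_2,\dots$. A \emph{form of
degree $q$} is a finite linear combination of products of $q$ distinct
variables $\xi_j$.

\begin{theorem}[Simultaneous realization]
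\label{thm:realization}
Let $E$ be separable and $F_a\in\cP_{q_a}(E)$, $q_a\ge1$, for
$1\le a\le d$. There are forms $R_{N,a}$ of degrees $q_a$ such that
$(R_{N,a})_a$ converges to $(F_a)_a$ in law and in all joint moments.
They can be chosen with $\E[R_{N,a}R_{N,b}]=\E[F_aF_b]$ for all $N,a,b$.
\end{theorem}

\section{Proof of the representation}
\label{sec:proofs}

\subsection{An approximate Gaussian recursion}

Let $f\in\fH^{\odot s}$, $s\ge1$, and let $Y_1,\dots,Y_m$ have finite
degree. Formula~\eqref{eq:ibp}, the Leibniz rule and the symmetry of $f$
give
\begin{equation}
 \E[I_s(f)\,Y_1\cdots Y_m]
 =\sum_{r_1+\dots+r_m=s}\frac{s!}{r_1!\cdots r_m!}\,
 \E\bigl\langle f,D^{r_1}Y_1\otimes\cdots\otimes D^{r_m}Y_m\bigr\rangle.
 \label{eq:leibniz}
\end{equation}
If $Y_j=I_{k_j}(u_j)$ with $\sum_jk_j=s$, only the term $(r_j)=(k_j)$
survives, so
\begin{equation}
 \E[I_s(f)\,I_{k_1}(u_1)\cdots I_{k_m}(u_m)]
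 =s!\,\langle f,u_1\otimes\cdots\otimes u_m\rangle.
 \label{eq:top}
\end{equation}
In other words, the component of order $s$ of $\prod_jI_{k_j}(u_j)$ is
$I_s(u_1\otimes\cdots\otimes u_m)$.

\begin{lemma}[Integration by parts against the highest order]
\label{lem:key}
If $X=I_s(f)$ and $Y_1,\dots,Y_m$ have degree at most $s$, then
\[
 \Bigl|\E[XY_1\cdots Y_m]
   -\sum_{j=1}^m\E[XY_j]\;\E\prod_{l\ne j}Y_l\Bigr|
 \le C_{s,m}\,\eps(f)\prod_{j=1}^m\|Y_j\|_2,
\]
where $C_{s,m}$ depends only on $s$ and $m$.
\end{lemma}

\begin{proof}
Consider the term of~\eqref{eq:leibniz} with $r_j=s$. Since $Y_j$ has
degree at most $s$, the quantity $\langle f,D^sY_j\rangle$ is
deterministic. By~\eqref{eq:ibp} it equals $\E[XY_j]$, so this term is
$\E[XY_j]\,\E\prod_{l\ne j}Y_l$.

In every other term at least two of the $r_j$ are positive. Cutting the
tensor product after its first factor of positive order gives, almost
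surely,
\[
 \bigl|\langle f,D^{r_1}Y_1\otimes\cdots\otimes D^{r_m}Y_m\rangle\bigr|
 \le\eps(f)\prod_j\|D^{r_j}Y_j\|.
\]
Take expectations and apply H\"older's inequality and
Lemma~\ref{lem:moments}(a).
\end{proof}

\subsection{The limit algebra and its primitive elements}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$, so that every
bounded real sequence has a limit $\lim_\omega$. Let $V_k$ be the space
of $L^2$-bounded sequences $(Y_n)$, with $Y_n$ of degree at most $k$ in
$W_n$, modulo those with $\lim_\omega\|Y_n\|_2=0$. For classes $Y=[Y_n]$
and $Z=[Z_n]$ put
\[
 YZ=[Y_nZ_n],\qquad \tau(Y)=\lim_\omega\E Y_n,\qquad
 \langle Y,Z\rangle=\tau(YZ).
\]
By~\eqref{eq:hyper} with $p=4$, the product is a well-defined bounded
bilinear map $V_k\times V_l\to V_{k+l}$. Each $V_k$ is complete. Indeed,
after shrinking the terms that are too long, every class $Y$ has a
representative with $\|Y_n\|_2\le\|Y\|$ for all $n$, so an absolutely
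convergent series can be summed separately for each $n$.

Thus $\R=V_0\subset V_1\subset\cdots$ are Hilbert spaces. Splitting off
the top chaos for each $n$ shows that $V_q\ominus V_{q-1}$ consists of
the classes $[I_q(f_n)]$ of bounded sequences of order $q$.

For $s\ge1$, let $\cG_s$ be the space of $X\in V_s$ that are orthogonal
to $V_{s-1}$ and to all products $YZ$ with $Y\in V_r$, $Z\in V_{s-r}$ and
$0<r<s$. Its elements are the \emph{primitives of weight $s$}.

\begin{lemma}[Kernels of primitives]
\label{lem:flat}
If $X=[I_s(h_n)]\in\cG_s$ with $h_n\in\fH_n^{\odot s}$, then
$\lim_\omega\eps(h_n)=0$.
\end{lemma}

\begin{proof}
Fix $0<r<s$, and choose $u_n,v_n$ attaining the corresponding supremum in
$\eps(h_n)$ to within $1/n$. By~\eqref{eq:top},
\[
 s!\lim_\omega\langle h_n,u_n\otimes v_n\rangle
 =\bigl\langle X,\,[I_r(u_n)]\,[I_{s-r}(v_n)]\bigr\rangle=0.\qedhere
\]
\end{proof}

\subsection{Identification of the limit algebra}

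Choose an orthonormal basis of each $\cG_s$. These spaces are mutually
orthogonal, so the bases combine into an orthonormal family
$(X_i)_{i\in J}$, possibly uncountable, with $X_i\in\cG_{s_i}$. Let
$(G_i)_{i\in J}$ be independent standard Gaussians with the same weights,
and write $\cP_q$ for their weighted Hermite spaces.

\begin{proposition}[Substitution is an isometry]
\label{prop:iso}
For every polynomial $P$ we have $\tau(P(X))=\E P(G)$. The map
$\U:P(G)\mapsto P(X)$ extends to an isometry of $\cP_{\le q}$ onto $V_q$
for every $q$. Consequently
\begin{equation}
 \U(\cP_q)=V_q\ominus V_{q-1}\qquad(q\ge1).
 \label{eq:graded}
\end{equation}
\end{proposition}

\begin{proof}
Write a nonconstant monomial as $X_{i_0}X_{i_1}\cdots X_{i_m}$, with
$i_0$ of largest weight. Lemmas~\ref{lem:key} and~\ref{lem:flat} give
\[
 \tau(X_{i_0}X_{i_1}\cdots X_{i_m})
 =\sum_{j=1}^m\1_{\{i_j=i_0\}}\,
   \tau\Bigl(\prod_{l\ne0,j}X_{i_l}\Bigr);
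\]
for $m=0$ both sides vanish. The moments of the $G_i$ satisfy the same
recursion, and $\tau(1)=1$. This proves the first assertion.

Applying it to $P^2$ shows that $\U$ preserves norms.
By~\eqref{eq:filtration}, $\U$ extends to an isometry of $\cP_{\le q}$
into $V_q$, consistently in $q$. We show by induction that it is onto,
the case $q=0$ being trivial. The range is closed, and it contains
$\cG_q$ because it contains a basis of $\cG_q$. By the induction
hypothesis and continuity of the product, it contains $V_{q-1}$ and all
$YZ$ with $Y\in V_r$, $Z\in V_{q-r}$, $0<r<q$. By the definition of
$\cG_q$, these elements together span a dense subspace of $V_q$.

Finally, $\cP_q=\cP_{\le q}\ominus\cP_{\le q-1}$, which
gives~\eqref{eq:graded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:representation}]
By~\eqref{eq:graded}, $F_a:=\U^{-1}[F_{n,a}]$ lies in $\cP_{q_a}$. Keep
only the countably many coordinates that occur in the Hermite series of
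some $F_a$. They define $E$. For these coordinates fix representatives
$X_{n,i}=I_{s_i}(h_{n,i})$, and let $P_{a,j}(G)$, $j\ge1$, be the partial
sums of the series of $F_a$. For all $a,j,i$ and $\alpha\ne0$,
\begin{gather}
 \lim_\omega\E X_n^\alpha=\E G^\alpha,\qquad
 \lim_\omega\|F_{n,a}-P_{a,j}(X_n)\|_2=\|F_a-P_{a,j}(G)\|_2,
 \label{eq:limits1}\\
 \lim_\omega\eps(h_{n,i})=0,\qquad
 \lim_\omega\|H_\alpha(X_n)-I_{\wt(\alpha)}(h_n^\alpha)\|_2=0.
 \label{eq:limits2}
\end{gather}
The first three limits come from Proposition~\ref{prop:iso} and
Lemma~\ref{lem:flat}. For the last, put $q=\wt(\alpha)$.
By~\eqref{eq:graded}, $H_\alpha(X)$ is the class of the order-$q$
component of $H_\alpha(X_n)$, and that component is $I_q(h_n^\alpha)$
by~\eqref{eq:top}.

Enumerate these countably many limits. The set of $n$ at which the first
$k$ sequences are within $1/k$ of their limits belongs to $\omega$, so it
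is infinite. Choosing $n_k>n_{k-1}$ in this set gives a subsequence along
which all of them are ordinary limits. Then~\eqref{eq:limits2} is (ii)
and~(iii).

By the method of moments, every finite subfamily of $X_n$ converges in
law to the corresponding subfamily of $G$. Let $\varphi$ be a bounded
$1$-Lipschitz function of finitely many entries of $(X_n,F_n)$. Replace
each $F_{n,a}$ among them by $P_{a,j}(X_n)$. The continuous mapping
theorem and~\eqref{eq:limits1} give
\[
 \limsup_n|\E\varphi(X_n,F_n)-\E\varphi(G,F)|
 \le2\sum_a\|F_a-P_{a,j}(G)\|_2,
\]
where the sum is over the finitely many $a$ involved. Letting
$j\to\infty$ proves convergence in law. Moments converge by
Lemma~\ref{lem:moments}(b).
\end{proof}

\section{Realization by multiple Wiener integrals}
\label{sec:realization}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Embedding each $E_s$ isometrically in a larger space does not change the
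law of $(F_a)_a$. We may therefore take $E_s=L^2(T_s)$, where
$T_s=[s,s+1)$. The limits in law of vectors of forms of degrees $(q_a)_a$
make up a weakly closed set, so it suffices to attain an $L^2$-dense set
of targets.

The diagonals of $T_{s_1}\times\cdots\times T_{s_m}$ are closed and have
measure zero. Hence the indicators of boxes $B_1\times\cdots\times B_m$,
with pairwise disjoint dyadic intervals $B_j\subset T_{s_j}$, span a
dense subspace of $L^2(T_{s_1}\times\cdots\times T_{s_m})$. Applying
$I_m$, we see that the products $W(\1_{B_1})\cdots W(\1_{B_m})$ with
$\sum_js_j=q$ span a dense subspace of $\cP_q(E)$. After cutting the
finitely many intervals involved to a common length, we may thus assume
that
\[
 F_a=P_a(G_1,\dots,G_k),
\]
where the $G_i$ are independent coordinates of weights $s_i$, and every
monomial of $P_a$ is square-free and of weighted degree $q_a$.

Relabel the $\xi$'s by triples and put
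\[
 S_{N,i}=\frac1{\sqrt N}\sum_{j=1}^N\xi_{i,j,1}\cdots\xi_{i,j,s_i}.
\]
These are forms of degrees $s_i$ in disjoint sets of variables. Since
$P_a$ has square-free monomials, $P_a(S_N)$ is a form of degree $q_a$. By
the central limit theorem $S_N\Rightarrow(G_1,\dots,G_k)$, and so
$(P_a(S_N))_a\Rightarrow(F_a)_a$. This proves that every target is a
limit in law of vectors of forms $R_N$. Moments converge by
Lemma~\ref{lem:moments}(b).

To make the inner products exact, we may assume that the $F_a$ are
orthonormal, by passing to a basis of their span in each degree. The Gram
matrix $\Gamma_N$ of $R_N$ then tends to the identity, and it is block
diagonal with respect to the degrees. Discard finitely many $N$ and
replace $R_N$ by $\Gamma_N^{-1/2}R_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
A sequence of order $q$ that converges in law is bounded in $L^2$ by
Lemma~\ref{lem:moments}(b). Theorem~\ref{thm:representation}(i)
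identifies its limit as the law of an element of $\cP_q(E)$.

Conversely, let $R_N$ be forms of degree $q$ converging in law to
$F\in\cP_q(E)$. Take $\phi\in C_c^\infty((0,1))$ of unit $L^2$ norm, put
$\phi_j=\phi(\cdot-2j)$, and realize $\xi_j$ as $I_1(\phi_j)$ over
$L^2(\R)$. For distinct indices,
\[
 \xi_{j_1}\cdots\xi_{j_q}
 =I_q\bigl(\Sym(\phi_{j_1}\otimes\cdots\otimes\phi_{j_q})\bigr).
\]
The supports of distinct $\phi_j$ are at distance at least $1$, so the
kernel of $R_N$ has the required properties.

Finally, suppose $\dim\fH_n\to\infty$, and let $R_N$ involve $k_N$
variables. For large $n$, let $N(n)$ be the largest $N\le n$ with
$k_N\le\dim\fH_n$. Then $N(n)\to\infty$, and we realize $R_{N(n)}$ with
orthonormal vectors of $\fH_n$ in place of the $\phi_j$.
\end{proof}

\section{Kernel sequence spaces}
\label{sec:kernels}

We now put Theorem~\ref{thm:representation} in the form of
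\cite[Theorem~2.8]{Assaad}. That paper multiplies kernels of order $q$ by
$\sqrt{q!}$. Its product $\diamond$ corresponds to our
$\Sym(f\otimes g)$.

\begin{corollary}[Isometric representation]
\label{cor:kernel}
For any countable family of bounded kernel sequences, there are a
subsequence and separable Hilbert spaces $\cH_q$ as follows. The elements
of $\cH_q$ are bounded sequences $f_n\in\fH_n^{\odot q}$, modulo
sequences tending to zero, with inner product
$\lim_nq!\langle f_n,g_n\rangle$. The spaces contain the given sequences
and are stable under symmetrized tensor products and contractions.

Let $\cD_q$ be the closed span of the symmetrized products of $\cH_r$
with $\cH_{q-r}$, $0<r<q$, and put $E_q=\cH_q\ominus\cD_q$. Then
$[f]\in\cH_q$ lies in $E_q$ if and only if $\eps(f_n)\to0$. The formula
\begin{equation}
 \U_q\bigl({:}W([g_1])\cdots W([g_m]){:}\bigr)
 =[\Sym(g_{1,n}\otimes\cdots\otimes g_{m,n})],
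 \quad [g_j]\in E_{s_j},\ \ \textstyle\sum_js_j=q,
 \label{eq:Uq}
\end{equation}
defines an isometry of $\cP_q(E)$ onto $\cH_q$. It carries $W(E_q)$ onto
$E_q$ and the orthogonal complement onto $\cD_q$. For any finitely many
classes $[f^a]\in\cH_{q_a}$, the vector $(I_{q_a}(f^a_n))_a$ converges to
$(\U_{q_a}^{-1}[f^a])_a$ in law and in all joint moments.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:representation}, and write $\cP_q$ for the
weighted Hermite spaces of the coordinates it provides. For a finite sum
$P=\sum_{\wt(\alpha)=q}c_\alpha H_\alpha$, put
$k_n(P)=\sum c_\alpha h_n^\alpha$. Parts (iii) and~(i) give
\begin{equation}
 \|I_q(k_n(P))-P(X_n)\|_2\to0,\qquad
 \sqrt{q!}\,\|k_n(P)\|\to\|P(G)\|_2.
 \label{eq:kn}
\end{equation}
Say that a bounded sequence $(f_n)$ \emph{represents} $F\in\cP_q$ if
$\limsup_n\|f_n-k_n(P_j)\|\to0$ as $j\to\infty$, for finite sums with
$P_j(G)\to F$. By~\eqref{eq:kn}, the choice of $P_j$ is immaterial. By
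the convergence of moments in~(i), $f_{n,a}$ represents $F_a$. Every $F$
is represented by $k_n(P_{j(n)})$, provided $j(n)\to\infty$ so slowly
that
\[
 \sqrt{q!}\,\|k_n(P_j-P_l)\|\le\|(P_j-P_l)(G)\|_2+1/j(n)
 \qquad(j,l\le j(n)).
\]
Let $\cH_q$ consist of the classes of all representatives, and let
$\U_qF$ be the class that represents $F$. By~\eqref{eq:kn}, $\U_q$ is an
isometry onto $\cH_q$. Joint convergence follows by the approximation
argument that ends Section~\ref{sec:proofs}.

Let $f_n$ and $g_n$ represent $F\in\cP_p$ and $F'\in\cP_q$. Then the
order-$k$ kernel of $I_p(f_n)I_q(g_n)$ represents the projection of $FF'$
onto $\cP_k$. For finite sums this is (iii), applied to the Hermite
expansion of their product, and the general case follows
from~\eqref{eq:hyper}. By the product formula \cite[Chapter~2]{NPbook},
the kernel of order $p+q-2r$ is $r!\binom pr\binom qr\Sym(f_n\otimes_rg_n)$.
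This proves stability.

Since $\Sym(h_n^\alpha\otimes h_n^\beta)=h_n^{\alpha+\beta}$, the space
$\cD_q$ is the closed span of the $[h^\alpha]$ with $\wt(\alpha)=q$ and
at least two factors. Hence the $[h_i]$ with $s_i=q$ form an orthonormal
basis of $E_q$. Put $W([h_i])=G_i$. Then~\eqref{eq:Uq} holds for basis
vectors by construction, and it extends by multilinearity and continuity.
Finally, $\eps$ is a seminorm dominated by the norm, so (ii) gives
$\eps(f_n)\to0$ on $E_q$. Conversely, $\eps(f_n)\to0$ makes $[f]$
orthogonal to every product.
\end{proof}

\begin{remark}[Contraction diagrams]
The pairing rule of \cite[Theorem~2.10]{Assaad} now follows by the
argument given there, which we recall. Contracting slots that belong to
distinct tensors gives a result whose norm is at most the product of the
norms, by repeated use of the Cauchy--Schwarz inequality. So it suffices
to evaluate a diagram on the products~\eqref{eq:Uq}, with the
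symmetrizations expanded. Suppose two primitive factors $f_n,g_n$ are
joined along $r\ge1$ slots, and $f_n$ has order greater than $r$. Then
$\|f_n\otimes_rg_n\|\le\eps(f_n)\|g_n\|\to0$, and the whole term tends to
zero. In the remaining terms, each contracted factor is paired completely
with a single factor of the same weight.
\end{remark}

\end{document}
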